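\documentclass[a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\Koz}{\ensuremath{\mathsf{Koz}}}
\newcommand{\Kozp}{\ensuremath{\mathsf{Koz}^{+}}}
\newcommand{\Kozs}{\ensuremath{\mathsf{Koz}_{\mathsf s}^{-}}}
\newcommand{\Park}{\ensuremath{\mathsf{Park}}}
\newcommand{\LKi}{\ensuremath{\mu\mathsf{LK}_{\Box}^{\infty}}}
\newcommand{\true}{\mathsf{T}}
\newcommand{\false}{\mathsf{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ru}[1]{\ensuremath{(\mathsf{#1})}}
\newcommand{\infr}[3]{\dfrac{#1}{#2}\,{\scriptstyle(\mathsf{#3})}}

\begin{document}

\title{On the cut-elimination of the finitary modal $\mu$-calculus:
one cut is necessary and sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bauer and Saurin eliminate cuts from non-wellfounded proofs of the modal
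$\mu$-calculus by an infinite reduction, whose limit is in general an infinite
proof. We determine what can be achieved when the result must be a finite,
wellfounded proof. With Park's induction rule, we obtain a terminating
cut-elimination procedure for the full calculus. With Kozen's induction rule,
every provable sequent has a proof with a single cut, and this is optimal: we
exhibit a valid sequent with no cut-free proof. This answers negatively the
question of the cut-free completeness of Kozen's system. The sequent remains
unprovable if one adds analytic cuts and the strengthened induction rule of
Afshari and Leigh.
\end{abstract}

\section{Introduction}

\paragraph{Cut-elimination in the modal $\mu$-calculus.}
The modal $\mu$-calculus has a finitary axiomatisation, due to
Kozen~\cite{Koz} and proved complete by Walukiewicz~\cite{Wal}. It also has a
cut-free non-wellfounded proof system, which goes back to Niwi\'nski and
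Walukiewicz~\cite{NW}. Most of what is known about cut-elimination concerns
proofs of the second kind:
\begin{itemize}
\item Bauer and Saurin~\cite{BS} prove infinitary weak normalisation for the
non-wellfounded calculus \LKi{}, through a translation into linear logic.
Curzi and Leigh~\cite{CL} have since given reducibility proofs for the
underlying multiplicative-additive system.
\item Afshari and Kloibhofer~\cite{AK} turn circular proofs into cut-free
circular proofs, for the alternation-free fragment.
\end{itemize}
Bauer and Saurin ask for a cut-elimination theorem for the finitary calculus.
The present paper deals with this question.

\paragraph{Park's rule and Kozen's rule.}
A finitary calculus needs an induction rule, and there are two standard choices.
In \emph{Park's rule}, used by Baelde~\cite{Bae} for linear logic, the invariant
is an arbitrary formula. In \emph{Kozen's rule}, it is the negation of the
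context. The two rules are equivalent in the presence of cut. Without cut they
must be studied separately, since Park's rule can hide a cut in its
invariant~\cite{MS}.

Whether Kozen's calculus is complete without cut is described in~\cite{AK} as a
major open problem. Afshari and Leigh~\cite{AL} proposed a cut-free variant
\Kozs{} with a strengthened induction rule and stated that it is complete.
Kloibhofer~\cite{Klo} showed that an intermediate circular system in their
argument is incomplete, and left the completeness of \Kozs{} open. The later
completeness proof of~\cite{ALM} concerns Kozen's system with cut.

\paragraph{Contributions.}
We settle the question for both rules.
\begin{enumerate}
\item With Park's rule, cuts are eliminated by a terminating procedure
(Theorem~\ref{thm:park}). It runs finitely many steps of the reduction
of~\cite{BS} and then absorbs the remaining cuts into invariants.
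\item With Kozen's rule, every proof can be transformed into a proof with one
cut (Theorem~\ref{thm:one}).
\item This last cut cannot be removed (Theorem~\ref{thm:main}). Cut-free Kozen's
calculus and \Kozs{} are incomplete, already on a sequent that has a single
greatest fixed point and no least fixed point. Allowing cuts on all Boolean and
modal combinations of its subformulas does not help.
\end{enumerate}
The third result is the main one, and its proof is self-contained. It also shows
that the Kozen--Park axiomatisation of a flat fixpoint logic~\cite{SV} can be
incomplete (Corollary~\ref{cor:flat}).

Section~\ref{sec:systems} fixes the proof systems, and Section~\ref{sec:pos}
proves the two positive results. Section~\ref{sec:frame} introduces the
counterexample and a non-standard interpretation of fixed points.
Section~\ref{sec:neg} derives the failure of cut-elimination from it.

\section{Finitary and non-wellfounded proof systems}\label{sec:systems}

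\subsection{Formulas}

\emph{Pre-formulas} are given, up to renaming of bound variables, by
\[
A,B ::= a \mid a^\perp \mid x \mid \true \mid \false \mid A\land B \mid A\lor B
\mid \Box A \mid \lozenge A \mid \mu x.A \mid \nu x.A ,
\]
where $a$ is an atom and $x$ a variable. \emph{Formulas} are closed
pre-formulas. The \emph{dual} $A^\perp$ exchanges $a$ and $a^\perp$, $\true$ and
$\false$, $\land$ and $\lor$, $\Box$ and $\lozenge$, $\mu$ and $\nu$, and leaves
variables unchanged. We write $A(B)$ for $A[x:=B]$, so that
$A(B)^\perp=A^\perp(B^\perp)$.

A \emph{sequent} is a finite set of formulas, read disjunctively. We write
$\Gamma^\perp$ for the conjunction, in some fixed order, of the duals of the
members of $\Gamma$, with $\emptyset^\perp=\true$. Its dual is written
$\bigvee\Gamma$.

\subsection{Finitary sequent calculi}

\begin{figure}[t]
\centering
\emph{Basic rules} ($\sigma\in\{\mu,\nu\}$)
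\begin{gather*}
\infr{}{A,A^\perp}{ax}\qquad
\infr{}{\true}{T}\qquad
\infr{\Gamma}{\Gamma,A}{w}\qquad
\infr{\Gamma,A,B}{\Gamma,A\lor B}{\lor}\qquad
\infr{\Gamma,A\quad\Gamma,B}{\Gamma,A\land B}{\land}\\[1ex]
\infr{\Gamma,A}{\lozenge\Gamma,\Box A}{\Box}\qquad
\infr{\Gamma,A(\sigma x.A)}{\Gamma,\sigma x.A}{\sigma}\qquad
\infr{\Gamma,C\quad\Gamma,C^\perp}{\Gamma}{cut}
\end{gather*}
\emph{Induction rules}
\[
\infr{\Gamma,A(\Gamma^\perp)}{\Gamma,\nu x.A}{ind}\qquad\qquad
\infr{\Gamma,S\quad S^\perp,A(S)}{\Gamma,\nu x.A}{park}
\]
\emph{Additional rules}
\[
\infr{\Gamma,\nu x.A(\Gamma^\perp\lor x)}{\Gamma,\nu x.A}{ind_s}\qquad
\infr{\Gamma,A[B],A[C]}{\Gamma,A[B\lor C]}{\lor_d}\qquad
\infr{\Gamma,\sigma x.\sigma y.A'}{\Gamma,\sigma x.A}{diag}
\]
\caption{Finitary rules. In \ru{\lor_d}, $A[\ ]$ has any number of holes,
possibly under binders. In \ru{diag}, $y$ is fresh and $A'$ comes from $A$ by
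replacing each free occurrence of $x$ with $x$, $y$, $x\lor y$ or $y\lor x$.}
\label{fig:rules}
\end{figure}

\begin{definition}[Finitary systems]
With the rules of Fig.~\ref{fig:rules}, \Koz{} consists of the basic rules and
\ru{ind}, and \Park{} of the basic rules and \ru{park}. The system \Kozp{} is
\Koz{} with the three additional rules. Proofs are finite trees. The formula $S$
in \ru{park} is its \emph{invariant}.
\end{definition}

A context may contain the principal formula, so contraction is built in. The
system \Koz{} is the sequent form of Kozen's axiomatisation used
in~\cite{AL,Klo}. Strengthened induction \ru{ind_s} and deep disjunction
\ru{\lor_d} come from~\cite{AL}. We add \ru{diag} to cover the merging of nested
fixed points, and with it the generalised axioms
$\nu x.\nu y.A(x,y),\ \mu x.A^\perp(x,x)$. Our statements about \Kozs{} concern
the rules as displayed here, and hold for every subsystem of cut-free \Kozp.

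\begin{remark}\label{rem:sim}
The sequent $\Gamma,\Gamma^\perp$ is provable using only \ru{ax}, \ru{T}, \ru{w}
and \ru{\land}. From $\Gamma,\Delta$ one derives $\bigvee\Gamma,\Delta$ by
\ru{\lor} and \ru{w}. Hence \ru{park}, with $S=\Gamma^\perp$, simulates \ru{ind}
without cut. Conversely, \ru{park} is simulated by \ru{ind} with context
$\{S^\perp\}$ and a cut on $S$.
\end{remark}

\subsection{Non-wellfounded proofs}

The calculus \LKi{} of~\cite{BS} is the two-sided classical sequent calculus
with the modal rules of $\mathsf K$ and with left and right unfolding rules for
$\mu$ and $\nu$. A \emph{proof} is a possibly infinite derivation in which every
infinite branch has a \emph{valid thread}. This is a thread that is infinitely
often principal and whose least recurring formula, for the subformula order, is
a $\nu$-formula on the right or a $\mu$-formula on the left. A proof is
\emph{circular} if it has finitely many distinct subproofs. Cut-reduction acts on
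\emph{multicuts}, which stand for finite trees of cuts.

\begin{theorem}[Bauer and Saurin~{\cite[Theorem~3]{BS}}]\label{thm:BS}
Every \LKi{} proof $\pi_0$ has a reduction sequence $(\pi_i)_i$ that converges
to a cut-free proof $\pi_\infty$ of the same sequent: every finite initial
subtree of $\pi_\infty$ is an initial subtree of all but finitely many $\pi_i$.
\end{theorem}

We use two features of their construction. First, each step is \emph{local}: it
replaces a multicut by a finite derivation placed on top of which are subproofs
of the previous proof. Second, the sequence is the image of an arbitrary fair
reduction sequence in linear logic, so it can be computed when $\pi_0$ is
circular.

\begin{definition}[Reading]
The \emph{reading} of a two-sided sequent $\Gamma\vdash\Delta$ is the set of
negation normal forms of the members of $\Delta$ and of the negations of the
members of $\Gamma$.
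\end{definition}

Under this reading, every rule of \LKi{}, including the multicut, is derivable
from the basic rules. Only cuts and multicuts require \ru{cut}.

\section{Cut-elimination for finite proofs}\label{sec:pos}

This section proves the following two theorems.

\begin{theorem}[Cut-elimination for \Park]\label{thm:park}
There is an algorithm that transforms every \Park{} or \Koz{} proof into a
cut-free \Park{} proof of the same sequent.
\end{theorem}

\begin{theorem}[One cut suffices]\label{thm:one}
There is an algorithm that transforms every \Koz{} proof into a \Koz{} proof of
the same sequent whose only cut is its last inference.
\end{theorem}

\subsection{Gathering the cuts}

In propositional logic it is folklore that all cuts can be merged into one cut
on a conjunction of formulas $C\lor C^\perp$. This is an instance of
\emph{cut-simulation}~\cite{BBK}. Here the conjunction must also be carried
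through modal rules and inductions. For a formula $P$ we therefore put
\[
\Omega:=\nu z.(P\land\Box z),\qquad\text{so that}\qquad
\Omega^\perp=\mu z.(P^\perp\lor\lozenge z).
\]
From $\Delta,\lozenge\Omega^\perp$ one derives $\Delta,\Omega^\perp$ by \ru{w},
\ru{\lor} and \ru{\mu}. So the following rule is derivable without cut:
\[
\infr{\Gamma,A,\Omega^\perp}{\lozenge\Gamma,\Box A,\Omega^\perp}{\Box_\Omega}
\]

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $\Theta$ be $\emptyset$ or $\{\Omega^\perp\}$, and let $B$ be a pre-formula
with free variables among $x_1,\dots,x_k$. From \Koz{} proofs of
$C_i^\perp,D_i,\Theta$ for $1\le i\le k$, one constructs a \Koz{} proof of
$B(\vec C)^\perp,B(\vec D),\Theta$. It is cut-free if the given proofs are.
\end{lemma}

\begin{proof}
We argue by induction on the size of $B$. Variables are handled by the
hypothesis, literals and constants by \ru{ax} and \ru{w}, Boolean connectives by
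\ru{w}, \ru{\land} and \ru{\lor}, and modalities by \ru{\Box} or
\ru{\Box_\Omega}.

Let $B=\nu y.B'$. Put $E:=B(\vec C)$ and $\Delta:=\{E^\perp\}\cup\Theta$. The
sequent $E^\perp,\Delta^\perp,\Theta$ has a cut-free proof by
Remark~\ref{rem:sim}. The induction hypothesis for $B'$, with the extra pair
$(E,\Delta^\perp)$ for $y$, gives
\[
B'(\vec C,E)^\perp,\ B'(\vec D,\Delta^\perp),\ \Theta .
\]
The first formula is the unfolding of $E^\perp$. So \ru{\mu} gives
$\Delta,B'(\vec D,\Delta^\perp)$, and \ru{ind} gives $\Delta,B(\vec D)$.

If $B$ is a $\mu$-formula, apply the previous case to $B^\perp$ with the pairs
$(D_i^\perp,C_i^\perp)$. \qed
\end{proof}

\begin{lemma}[Gathering]\label{lem:gather}
From a \Koz{} proof of $\Gamma$ one constructs a formula $\Omega$ and cut-free
\Koz{} proofs of $\Omega$ and of $\Gamma,\Omega^\perp$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ consist of the cut formulas of the proof and of the formula
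$A(\Delta^\perp)$ for each \ru{ind} inference with premise
$\Delta,A(\Delta^\perp)$. Let $P$ be the conjunction of the formulas
$C\lor C^\perp$ for $C\in\mathcal C$. The formula $P\land\Box\true$ has a
cut-free proof, so $\Omega$ follows by \ru{ind} with empty context.

Let $C\in\mathcal C$. From $\Delta,C,\Omega^\perp$ and
$\Delta,C^\perp,\Omega^\perp$ we obtain $\Delta,C^\perp\land C,\Omega^\perp$, and
then $\Delta,\Omega^\perp$ by \ru{w}, \ru{\lor} and \ru{\mu}. We call this a
\emph{simulated cut}.

Now add $\Omega^\perp$ to every sequent of the proof. Axioms are followed by a
weakening, \ru{\Box} becomes \ru{\Box_\Omega}, and cuts become simulated cuts.
The other basic rules are unchanged.

For \ru{ind}, put $G:=\Delta^\perp$ and
$G':=(\Delta\cup\{\Omega^\perp\})^\perp$. By induction we have a cut-free proof
of $\Delta,A(G),\Omega^\perp$. Remark~\ref{rem:sim} gives a cut-free proof of
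$G^\perp,G',\Omega^\perp$, so Lemma~\ref{lem:mono} gives one of
$A(G)^\perp,A(G'),\Omega^\perp$. Weakenings and a simulated cut on $A(G)$ yield
$\Delta,\Omega^\perp,A(G')$. Finally \ru{ind} yields
$\Delta,\Omega^\perp,\nu x.A$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:one}]
Weaken $\Omega$ to $\Gamma,\Omega$ and cut it against $\Gamma,\Omega^\perp$. \qed
\end{proof}

\begin{lemma}[Absorption]\label{lem:absorb}
If $\Gamma$ has a member $\nu x.A$, then from a \Koz{} proof of $\Gamma$ one
constructs a cut-free \Park{} proof of $\Gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gather} and Remark~\ref{rem:sim}, the sequents $\Omega$ and
$\Gamma,\Omega^\perp$ have cut-free \Park{} proofs. Put
$S:=\Gamma^\perp\land\Omega$. Then $\Gamma,S$ follows from $\Gamma,\Gamma^\perp$
and $\Omega$. Moreover $S^\perp,A(S)$ follows from $\Gamma,\Omega^\perp$ by
\ru{\lor} and \ru{w}. Rule \ru{park} concludes $\Gamma,\nu x.A$, which is
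$\Gamma$. \qed
\end{proof}

\subsection{Unfolding finite proofs}

It remains to reach sequents to which Lemma~\ref{lem:absorb} applies. We use the
usual translation of induction into circular proofs~\cite{Dou}, and keep track
of finite provability.

\begin{lemma}[Unfolding]\label{lem:unfold}
From a \Koz{} proof of $\Gamma$ one constructs a circular \LKi{} proof of
$\vdash\Gamma$, together with a \Koz{} proof of the reading of each of its
sequents.
\end{lemma}

\begin{proof}
For every formula $A$, decomposing $A$ and $A^\perp$ in parallel gives circular
derivations of $\vdash A,A^\perp$ and of $A,A^\perp\vdash$. Each infinite branch
carries two dual threads on the same side, so one of them is valid. The readings
are instances of \ru{ax}, or follow from such instances by a few basic rules.
With these proofs and the structural rules, all basic rules are simulated in
\LKi.

Consider an inference \ru{ind}. Put $G:=\Gamma^\perp$ and $N:=\nu x.A$, and
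suppose that $\vdash\Gamma,A(G)$ has been translated. Cuts against the sequents
$B,B^\perp\vdash$ for $B\in\Gamma$, followed by left rules, give $G\vdash A(G)$.

Let $\eta$ be the derivation of $A(G)\vdash A(N)$ that decomposes both sides in
parallel, following $A$. It stops with an axiom when $x$ no longer occurs, and
with an open leaf $G\vdash N$ when it reaches $x$. Form
\[
\infr{\infr{G\vdash A(G)\qquad
\overset{\textstyle\eta}{A(G)\vdash A(N)}}{G\vdash A(N)}{cut}}
{G\vdash N}{\nu_r}
\]
and turn the open leaves of $\eta$ into back-edges to the root. A cut against
$\vdash\Gamma,G$ then gives $\vdash\Gamma,N$.

There are three kinds of infinite branches above $G\vdash N$.
\begin{itemize}
\item A branch that enters the proof of $G\vdash A(G)$ is valid by the induction
hypothesis and the first paragraph.
\item A branch that ends in a single copy of $\eta$ has a left thread and a
right thread that follow the same path through $A$. Their least recurring
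formulas are fixed points of the same kind, so one of the two threads is valid.
\item On a branch that takes infinitely many back-edges, the right thread
unfolds $N$ infinitely often and all its formulas contain $N$. This thread is
valid.
\end{itemize}

Finally, the reading $G^\perp,N$ of $G\vdash N$ follows from the provable sequent
$\Gamma,N$. By Lemma~\ref{lem:mono}, the readings of the sequents
$B(G)\vdash B(N)$ of $\eta$ are provable. Every other new sequent is derived
from sequents already treated by finitely many inferences. \qed
\end{proof}

\subsection{Cut-elimination for \Park}

\begin{proof}[of Theorem~\ref{thm:park}]
By Remark~\ref{rem:sim} we may start from a \Koz{} proof of $\Gamma$. Let
$\pi_0$ be given by Lemma~\ref{lem:unfold}, and let $(\pi_i)_i$ and $\pi_\infty$
be given by Theorem~\ref{thm:BS}. The steps are local and every rule reads as a
derived rule of \Koz. So, by induction on $i$, we can compute a \Koz{} proof of
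the reading of each sequent of $\pi_i$.

Call a sequent a \emph{$\nu$-sequent} if its reading has a member of the form
$\nu x.A$. A branch with a valid thread contains a $\nu$-sequent. If we stop
each branch of $\pi_\infty$ at its first $\nu$-sequent, we therefore get a finite
tree, by K\"onig's lemma. By convergence, some $\pi_i$ has a finite cut-free
initial subtree whose leaves are axioms or $\nu$-sequents. We compute the
sequence until this happens.

The reading of that subtree gives a cut-free derivation of $\Gamma$ by basic
rules. Each open leaf has a \Koz{} proof and contains a $\nu$-formula, so
Lemma~\ref{lem:absorb} closes it without cut. \qed
\end{proof}

\begin{corollary}
Every \LKi{} proof of $\vdash\Gamma$, circular or not, yields a finite cut-free
\Park{} proof of $\Gamma$ after finitely many reduction steps and the
replacement of finitely many subproofs. Cut-free \Park{} is complete.
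\end{corollary}

\begin{proof}
Argue as above. The readings of the open leaves are valid, by soundness of
non-wellfounded proofs. They are thus provable in \Koz, since every valid
sequent is~\cite{Wal}. The last claim follows from the same completeness theorem
and Theorem~\ref{thm:park}. \qed
\end{proof}

\section{A non-standard interpretation of fixed points}\label{sec:frame}

We now show that the last cut of Theorem~\ref{thm:one} cannot be removed. An
inspection of proof search is not enough, because the induction rules copy
negated contexts into formulas and so create infinitely many new ones. We
instead isolate a class of formulas that cut-free proofs cannot leave, and
interpret this class in a frame where a provable sequent is false.

\subsection{The sequent $\Sigma$}

Fix two atoms $s$ and $t$.

\begin{definition}[The counterexample]
We put
\begin{align*}
\rho(x)&:=\lozenge\Box\bigl(s^\perp\lor(t^\perp\land\Box x)\bigr),&
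N&:=\nu x.\gamma(x),\\
\gamma(x)&:=\Box\lozenge\bigl((t\land\Box x)\lor(s\land\lozenge\rho(x))\bigr),&
\Sigma&:=\{N,\rho(N)\}.
\end{align*}
\end{definition}

As in Kloibhofer's example~\cite{Klo}, a disjunction splits a $\nu$-thread in
two.

\begin{proposition}\label{prop:provable}
The sequent $\Sigma$ is provable in \Koz, and hence valid.
\end{proposition}

\begin{proof}
Let $\kappa(x):=\Box\lozenge\bigl(s\land(t\lor\lozenge\rho(x))\bigr)$ and
$M:=\nu x.\kappa(x)$. For a formula $A$, put
$h(A):=\rho(A)^\perp=\Box\lozenge\bigl(s\land(t\lor\lozenge A^\perp)\bigr)$. Then
$h(h(A))=\kappa(A)$, and therefore
\[
\kappa(\rho(M)^\perp)=h(h(h(M)))=\rho(\kappa(M))^\perp .
\]
Rules \ru{ax} and \ru{\nu} give $\kappa(M)^\perp,M$. Lemma~\ref{lem:mono} then
gives $\rho(\kappa(M))^\perp,\rho(M)$, that is,
$\rho(M),\kappa(\rho(M)^\perp)$. By \ru{ind} we obtain $\rho(M),M$.

Rule \ru{\Box} now gives $\Box M,\lozenge\rho(M)$, from which
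\[
\bigl(s\land(t\lor\lozenge\rho(M))\bigr)^\perp,\
(t\land\Box M)\lor(s\land\lozenge\rho(M))
\]
follows propositionally. Two applications of \ru{\Box} give
$\kappa(M)^\perp,\gamma(M)$. Then \ru{\mu} gives $M^\perp,\gamma(M)$, and
\ru{ind} gives $M^\perp,N$. By Lemma~\ref{lem:mono} we also have
$\rho(M)^\perp,\rho(N)$. Cutting $\rho(M),M$ against these last two sequents
proves $\Sigma$. \qed
\end{proof}

\subsection{Separated formulas}

In $M$, the atoms $s$ and $t$ are tested together. In $N$, they are tested in
different disjuncts. We shall see that cut-free proofs never bring them
together.

\begin{definition}[Separated formulas]\label{def:sep}
A \emph{clause} is a non-empty conjunction whose conjuncts are $s$, $t$, or
pre-formulas beginning with a modality, and in which $s$ and $t$ are not both
conjuncts. A pre-formula is \emph{separated} if it is a non-empty disjunction of
clauses.

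The class $\F$ is the least class of pre-formulas that contains literals,
constants and variables, is closed under $\land,\lor,\Box,\lozenge$, and has the
following property. If $\alpha\in\F$ is separated, with free variables among
$x_1,\dots,x_k$ ($k\ge1$), then
\[
\nu x_1\dots\nu x_k.\Box\lozenge\alpha
\]
and its dual belong to $\F$. These two formulas are called \emph{blocks}.
\end{definition}

Blocks are closed, $\F$ is closed under duality, and $\Sigma\subseteq\F$.

\begin{lemma}[Stability of $\F$]\label{lem:stable}
Consider an instance of a rule of Fig.~\ref{fig:rules} whose conclusion is
included in $\F$. Suppose that its cut formula or invariant, if it has one, is
in $\F$. Then its premises are included in $\F$.
\end{lemma}

\begin{proof}
In a separated pre-formula, variables occur only under modalities. Substituting
members of $\F$ for its variables thus gives a separated member of $\F$ again. A
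formula $\sigma x.A$ of $\F$ is a block. Hence, for each formula $C\in\F$, the
formulas $A(C)$, $\sigma x.A(C\lor x)$ and $\sigma x.\sigma y.A'$ are in $\F$.
This settles the unfolding rules, the three induction rules and \ru{diag}.

A separated pre-formula remains separated when one replaces a disjunction in it
by one of its disjuncts, or a conjunction by one of its conjuncts. By induction
on $\F$, both replacements preserve membership in $\F$; they are exchanged when
passing to the dual of a block. This settles \ru{\lor_d}. The other rules are
immediate. \qed
\end{proof}

\subsection{The frame}

\begin{definition}[The frame]
The set $W$ consists of two points $u$ and $v$, of points $w_n$ for
$0\le n\le\infty$, and of points $m_n,d_n,e_n$ for $2\le n\le\infty$. We write
$z:=w_1$. This point has no successor. The other points have the following
successors, where $2\le n\le\infty$ and $\infty-1=\infty-2=\infty$:
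\[
\begin{array}{lll}
w_n\to m_n,\ u\qquad & m_n\to d_n,\ e_n,\ z\qquad & w_0\to z\\[2pt]
d_n\to w_{n-2},\ z & e_n\to w_{n-1},\ z\\[2pt]
u\to v,\ z & v\to w_\infty,\ z .
\end{array}
\]
The atom $s$ is true at $v$ and at all $e_n$. The atom $t$ is true at $v$ and at
all $d_n$. Atoms are false in all other cases.

A set $U\subseteq W$ is \emph{admissible} if, for each letter
$c\in\{w,m,d,e\}$, the equivalence $c_n\in U\Leftrightarrow c_\infty\in U$ holds
for all sufficiently large $n$.
\end{definition}

The truth sets of atoms are admissible. Admissible sets are closed under Boolean
operations and, by inspection of the edges, under $\lozenge$ and $\Box$. So we
have a \emph{general frame}~\cite{BdRV}. We interpret $\nu$ as the greatest
\emph{admissible} post-fixed point, as is usual in such frames~\cite{AKM}. The
difficulty is that this set need not exist.

The idea of the construction is as follows. In the standard semantics, $N$ holds
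at $w_n$ for odd $n$ and fails for even $n$, so its truth set is not admissible.
The edge to $u$ makes the truth of $N$ at every $w_n$, $n\geq 2$, depend on its
truth at $w_\infty$. This rules out the finite approximations of that truth set
as well. A proof may modify $N$ so as to remove the dependence on $w_\infty$.
But a modified formula that succeeds at $v$ also succeeds at $d_\infty$ or
$e_\infty$, and it then has a large admissible post-fixed point.

\begin{lemma}[Existence of fixed points]\label{lem:exist}
Let $\alpha\in\F$ be separated, and suppose that the blocks occurring in it have
been assigned admissible sets. For admissible $U$, let $\theta(U)$ be the truth
set of $\Box\lozenge\alpha$ when all free variables denote $U$. Then there is a
greatest admissible set $U$ with $U\subseteq\theta(U)$, and it satisfies
$U=\theta(U)$.
\end{lemma}

\begin{proof}
The map $\theta$ is monotone and preserves admissibility. Let $\mathcal P$ be
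the family of admissible sets $U$ with $U\subseteq\theta(U)$. It is closed under
$\theta$, so a greatest element of $\mathcal P$ is a fixed point.

Put $Z:=\{z\}$ and $L:=\{w_n\mid1\le n\le\infty\}$. The point $z$ has no
successor, and it is a successor of every point outside $L$. Hence
\begin{equation}\label{eq:bounds}
Z\subseteq\theta(U)\subseteq L\qquad\text{for every admissible }U .
\end{equation}
In particular $Z$ and $\theta(Z)$ belong to $\mathcal P$, and all members of
$\mathcal P$ are subsets of $L$.

Suppose first that some member of $\mathcal P$ contains $w_\infty$. This member
is cofinite in $L$. So $\bigcup\mathcal P$ is a cofinite subset of $L$ containing
$w_\infty$, and is admissible. By monotonicity it belongs to $\mathcal P$.

Suppose now that no member of $\mathcal P$ contains $w_\infty$. We show that $Z$
is the greatest one. Otherwise some $U\in\mathcal P$ contains a point $w_n$ with
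$2\le n<\infty$. Since $w_n\in\theta(U)$, the formula $\lozenge\alpha$ is true at
$u$ when the variables denote $U$. The set
\[
H:=\{u,v,z,w_\infty,m_\infty,d_\infty,e_\infty\}
\]
is closed under successors, and $U\cap H\subseteq Z$. No free variable of
$\alpha$ occurs inside a block, so truth at $u$ depends, monotonically, only on
$U\cap H$. Thus $\lozenge\alpha$ is still true at $u$ when the variables denote
$Z$. We keep this assignment from now on.

So $\alpha$ is true at $z$ or at $v$. In the second case, one of its clauses is
true at $v$. The points $v$, $d_\infty$ and $e_\infty$ have the same successors,
so they agree on every pre-formula beginning with a modality. The clause is
therefore true at $d_\infty$ if $s$ is not one of its conjuncts, and at
$e_\infty$ if $t$ is not. In all cases $\alpha$ is true at a successor of
$m_\infty$.

Hence $\lozenge\alpha$ is true at both successors $u$ and $m_\infty$ of
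$w_\infty$. This means that $w_\infty\in\theta(Z)$, although
$\theta(Z)\in\mathcal P$, a contradiction. \qed
\end{proof}

\begin{definition}[Interpretation]
For $A\in\F$ and an assignment of admissible sets to its free variables, we
define an admissible set $\sem A$ by induction on the size of $A$. Literals,
constants, variables, Boolean connectives and modalities have their usual
meaning. A block $\nu x_1\dots\nu x_k.\Box\lozenge\alpha$ denotes the set given
by Lemma~\ref{lem:exist}, and its dual denotes the complement of that set.

A sequent $\Gamma\subseteq\F$ \emph{holds} if $\bigcup_{A\in\Gamma}\sem A=W$.
\end{definition}

For every formula $A\in\F$ we have $\sem{A^\perp}=W\setminus\sem A$. Since blocks
are closed, substituting a formula $C$ for a free variable of a member of $\F$
amounts to assigning $\sem C$ to that variable.

\section{Failure of cut-elimination for \Koz}\label{sec:neg}

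\begin{theorem}[One cut is necessary]\label{thm:main}
The sequent $\Sigma$ is provable in \Koz, but every proof of $\Sigma$ by the
rules of Fig.~\ref{fig:rules} has a cut formula or a \ru{park} invariant outside
$\F$. In particular, $\Sigma$ has no cut-free proof in \Koz{} or in \Kozp.
\end{theorem}

We show that the rules are sound for our interpretation and that $\Sigma$ does
not hold in it.

\begin{lemma}[Fixed-point laws]\label{lem:laws}
Let $\nu x.A$ and $C$ be formulas of $\F$.
\begin{enumerate}
\item If $\sem C\subseteq\sem{A(C)}$, then $\sem{A(C)}\subseteq\sem{\nu x.A}$.
\item $\sem{A(\nu x.A)}=\sem{\nu x.A}$.
\item If $\sem C\subseteq\sem{\nu x.A(C\lor x)}$, then
$\sem C\subseteq\sem{\nu x.A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nu x.A=\nu x.\nu y_1\dots\nu y_l.\Box\lozenge\alpha$ with $l\ge0$. Let
$\theta(U,V)$ be the truth set of $\Box\lozenge\alpha$ when $x$ denotes $U$ and
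all $y_j$ denote $V$. Thus $\sem{\nu x.A}$ is the greatest admissible $V$ with
$V\subseteq\theta(V,V)$.

Put $U:=\sem C$ and $V:=\sem{A(C)}$. Then $V=\theta(U,V)$, and $V$ contains every
admissible $V'$ with $V'\subseteq\theta(U,V')$. This is Lemma~\ref{lem:exist} if
$l\ge1$, and is trivial if $l=0$.

For~1, the inclusion $U\subseteq V$ gives $V\subseteq\theta(V,V)$, and so
$V\subseteq\sem{\nu x.A}$. For~2, take $C=\nu x.A$. Then $U=\theta(U,U)$, so
$U\subseteq V$, and~1 gives $V\subseteq U$. For~3, the set
$V_s:=\sem{\nu x.A(C\lor x)}$ satisfies $V_s=\theta(U\cup V_s,V_s)$. If
$U\subseteq V_s$, this reads $V_s=\theta(V_s,V_s)$, so
$U\subseteq V_s\subseteq\sem{\nu x.A}$. \qed
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
Consider an instance of a rule of Fig.~\ref{fig:rules} all of whose formulas are
in $\F$. If its premises hold, then so does its conclusion.
\end{lemma}

\begin{proof}
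The axioms and the rules \ru{w}, \ru{\lor}, \ru{\land}, \ru{\Box} and \ru{cut}
are sound as in any Kripke model. The unfolding rules are sound by
Lemma~\ref{lem:laws}(2) and duality.

A sequent $\Gamma,B$ holds if and only if $\sem{\Gamma^\perp}\subseteq\sem B$. So
\ru{ind} and \ru{park} are sound by Lemma~\ref{lem:laws}(1), and \ru{ind_s} by
Lemma~\ref{lem:laws}(3).

In \ru{diag}, the two blocks denote the same set, because all the variables of a
block receive the same value.

For \ru{\lor_d}, we claim that replacing disjunctions by disjuncts can only
decrease $\sem A$, and that replacing conjunctions by conjuncts can only increase
it. The two claims are proved together by induction on $A\in\F$. For a
$\nu$-block, a pointwise larger operator has a larger greatest admissible
post-fixed point. The case of a $\mu$-block follows by duality. Hence
$\sem{A[B]}\cup\sem{A[C]}\subseteq\sem{A[B\lor C]}$. \qed
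\end{proof}

\begin{lemma}[Refutation of $\Sigma$]\label{lem:false}
The point $w_\infty$ belongs neither to $\sem N$ nor to $\sem{\rho(N)}$.
\end{lemma}

\begin{proof}
Put $U:=\sem N$ and $R:=\sem{\rho(N)}$. Since $z$ has no successor, $z\notin R$.
We claim that
\begin{equation}\label{eq:rho}
w_{n-1}\notin U\ \Longrightarrow\ w_n\notin R\qquad(2\le n\le\infty).
\end{equation}
Indeed, the formula $s^\perp\lor(t^\perp\land\Box N)$ is false at $v$, where $s$
and $t$ are true. It is also false at $e_n$, where $s$ is true and $\Box N$ is
false. So each of the two successors $u$ and $m_n$ of $w_n$ has a successor where
this formula is false, which proves~\eqref{eq:rho}.

We now show by induction that $w_n\notin U$ for every even $n<\infty$. For $n=0$
this follows from~\eqref{eq:bounds}. Let $n\ge2$ be even, with
$w_{n-2}\notin U$. Then $w_{n-1}\notin R$, because $w_{n-1}=z$ if $n=2$, and
by~\eqref{eq:rho} otherwise. The formula
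$(t\land\Box N)\lor(s\land\lozenge\rho(N))$ is false at the three successors of
$m_n$:
\begin{itemize}
\item at $z$, both $s$ and $t$ are false;
\item at $d_n$, the atom $s$ is false and the successor $w_{n-2}$ is not in $U$;
\item at $e_n$, the atom $t$ is false and neither $w_{n-1}$ nor $z$ is in $R$.
\end{itemize}
Hence $w_n\notin\sem{\gamma(N)}=U$.

Thus $U$ omits infinitely many points $w_n$. As $U$ is admissible,
$w_\infty\notin U$. By~\eqref{eq:rho} with $n=\infty$, also $w_\infty\notin R$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The sequent $\Sigma$ is provable by Proposition~\ref{prop:provable}. Suppose that
it has a proof whose cut formulas and invariants are all in $\F$. By
Lemma~\ref{lem:stable}, all formulas of this proof are in $\F$. By
Lemma~\ref{lem:sound}, $\Sigma$ holds. This contradicts Lemma~\ref{lem:false}.
\qed
\end{proof}

\begin{corollary}[Analytic cuts do not suffice]
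The systems \Koz{} and \Kozp{} are incomplete when cuts are restricted to Boolean
and modal combinations of literals, formulas in the Fischer--Ladner closure of
the end-sequent, and their duals.
\end{corollary}

\begin{proof}
For the end-sequent $\Sigma$, all these formulas are in $\F$. \qed
\end{proof}

The frame also applies to flat fixpoint logics~\cite{SV}. Given a polymodal
formula $\delta(x)$ positive in $x$, such a logic has a connective $\sharp$
standing for $\mu x.\delta(x)$. Its \emph{Kozen--Park axiomatisation} adds to
polymodal $\mathsf K$ the axiom $\delta(\sharp)\to\sharp$ and the rule inferring
$\sharp\to A$ from $\delta(A)\to A$. Santocanale and Venema prove it complete
when $\delta$ is \emph{untied}, and they use a stronger system in the general
case. Some strengthening is indeed necessary.

\begin{corollary}[Flat fixpoint logics]\label{cor:flat}
There is a flat fixpoint logic, with one connective and no parameters, whose
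Kozen--Park axiomatisation is incomplete.
\end{corollary}

\begin{proof}
Add two modalities, and replace $s$ and $t$ by $\langle1\rangle\true$ and
$\langle2\rangle\true$ in $\gamma$ and $\rho$. Take $\delta:=\gamma^\perp$. The
formula $\neg\sharp\lor\rho(\neg\sharp)$ is valid by
Proposition~\ref{prop:provable}.

In the frame, add a $1$-edge to $z$ from each point satisfying $s$, and a
$2$-edge to $z$ from each point satisfying $t$. The new modalities preserve
admissible sets. Interpret $\sharp$ by $W\setminus\sem N$, which is the least
admissible pre-fixed point of $\delta$. Then every theorem of the axiomatisation
is true everywhere, under every admissible valuation. But
$\neg\sharp\lor\rho(\neg\sharp)$ is false at $w_\infty$, by
Lemma~\ref{lem:false}. \qed
\end{proof}

\section{Conclusion}

The infinitary cut-elimination theorem of~\cite{BS} extends to a terminating
procedure on finite proofs when the induction rule has a free invariant. It has
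no such extension to Kozen's calculus, where the least number of cuts that
suffices for all valid sequents is exactly one. The obstruction appears in the
guarded alternation-free fragment, although circular proofs for that fragment do
enjoy cut-elimination~\cite{AK}.

Theorem~\ref{thm:park} gives no subformula property, since it moves cuts into
invariants. Theorem~\ref{thm:main} shows that this loss cannot be avoided: every
finite proof of $\Sigma$ in these systems contains a fixed point of a new shape,
such as $M$.

Non-standard models were used by Berardi and Tatsuta~\cite{BT} to separate
circular from inductive proofs in first-order logic. There the separation holds
in the presence of cut. Here \Koz{} is complete, so no frame can interpret all
fixed points and refute $\Sigma$. Our frame interprets enough of them to cover
every formula that a cut-free proof can generate. The argument does not concern
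the finite cut-free system of J\"ager, Kretz and Studer~\cite{JKS}, whose
$\nu$-rule uses finite approximants in place of induction.

Two questions remain. We have not proved normalisation of \Park{} under
reduction rules in the style of~\cite{Bae}, which would give a finer result than
absorption. We also do not know whether Kozen's calculus is complete when the cut
formulas are built from fixed points obtained by inserting arbitrary side
conditions into those of the end-sequent.

\end{document}
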